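\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bm}{\boldsymbol{m}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A second-order barrier for bound-preserving discontinuous Galerkin
methods with scaling limiters, with application to relativistic hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bound-preserving discontinuous Galerkin (DG) methods enforce their constraints by
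scaling each cell polynomial towards its average. One application of this limiter
retains the order of approximation, and the limited scheme is generally expected to
converge at its design order if a strong stability preserving multistep method is
used in time. This paper proves that the expectation is false in two dimensions.
For linear advection with an open set of velocities, there is a trigonometric
polynomial datum for which the maximum-norm error reaches $ch^2$. This holds for
every degree $k\ge2$ and every scaling rule that enforces the bound and leaves
polynomials far from the bounds unchanged. For the upwind flux, flow along a mesh
direction and small time steps, the loss is permanent: at any fixed time the $L^1$
error is at least $ch^3$, and at least $ch^2$ for a second variable scaled together
with the first. The maximum-norm barrier is also proved for the minimum entropy
limiter in relativistic hydrodynamics, and for the third-order
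physical-constraints-preserving central DG method of Wu and Tang on a smooth flow
whose density approaches zero at one point. The cause is an exponential instability
created by repeated limiting.
\end{abstract}

\section{Introduction}

Simulations of relativistic jets and explosions often contain states close to the
limits of physical admissibility. The density and pressure must stay positive, and
the velocity must stay below the speed of light. A numerical method for
relativistic hydrodynamics (RHD) is therefore asked to respect these constraints
without giving up high-order accuracy on smooth flow. The same demand arises in gas
dynamics and in scalar transport.

For discontinuous Galerkin (DG) methods, the standard answer is that of Zhang and
Shu \cite{ZS1,ZS2}, who built on a limiter of Liu and Osher \cite{LO}. The cell
averages remain admissible under a CFL condition, and each polynomial is scaled
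towards its average until it is admissible at a set of control points. The
technique was carried over to RHD in \cite{QSY}. Wu and Tang \cite{WT} used it to
construct physical-constraints-preserving (PCP) central DG methods for a general
equation of state (EOS). It also enforces minimum entropy principles
\cite{ZS3,Wu21} and underlies several recent entropy stable schemes
\cite{LGJS,EPO,PWX}. A survey is given in \cite{WZS}.

The accuracy of these schemes rests on a one-step estimate. If the exact solution
satisfies the bounds, the limiter increases the maximum-norm error by at most a
constant factor; see \cite{ZS1} and \cite[Theorem 4.2]{WZS}. With Runge--Kutta
methods the order can nevertheless drop, because the intermediate stages are of low
order. Zhang and Shu \cite{ZS1} observed this and recovered the full order
numerically with strong stability preserving (SSP) multistep methods \cite{GKS},
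which have no such stages. Multistep methods have since been the accepted remedy.
But the limiter is applied at least $O(1/h)$ times, so the one-step estimate does
not give a convergence rate. Repeated limiting has recently been analyzed for a
different device, the metric projection of cell averages in convection--diffusion
problems \cite{LLL}. We know of no global high-order estimate for the scaling
limiter when the solution touches the bound, and of no earlier counterexample.

The aim of this paper is to show that such an estimate is false in two dimensions.
Theorem~\ref{thm:main} gives an error of at least $ch^2$ for standard DG methods of
every degree $k\ge2$, and no choice of the scaling factors avoids it.
Theorem~\ref{thm:persist} shows that, for small time steps, the damage remains in
the $L^1$ norm at all later times. Corollary~\ref{cor:entropy} and
Theorem~\ref{thm:cdg} transfer the barrier to RHD, the latter to the multistep
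method of \cite{WT} with its own limiter. The classical barriers of Godunov
\cite{God} and of Goodman and LeVeque \cite{GL} follow from the property being
enforced. The present one comes from the way the bound is enforced.

The mechanism is easiest to see when the flow is horizontal and the solution
vanishes along a slanted line. Near that line the solution is convex in $y$.
Scaling towards the cell average therefore takes mass from the top and bottom edges
of a cell and moves it to the middle. Numerical diffusion along the flow carries
this deficit to the points where the zero line meets those edges, and the limiter
must act again. To turn this into a proof we construct a functional that vanishes
on the exact quadratic profile, is lowered by every action of the limiter, and
grows exponentially once it is negative. This is an instability argument in the
manner of Chetaev \cite{Che}. The sign of the functional is found by Bloch analysis
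of DG operators \cite{HA,Ain,LSTZ,PW} and by the method of local limit theorems for
convolution powers \cite{Tho,RS}. The required versions of these tools are proved
here, and no numerical computation is used.

Section~\ref{sec:eq} gives the equations and Section~\ref{sec:meth} the methods.
Section~\ref{sec:lin} constructs the functional. Section~\ref{sec:bar} proves the
barriers, first for standard and then for central DG methods.
Section~\ref{sec:con} discusses their scope.

\section{Governing equations}\label{sec:eq}

All problems are periodic on the unit square. The scalar problem is
\begin{equation}\label{eq:adv}
u_t+(1-b)u_x+bu_y=0,\qquad u(0,x,y)=g(x+y),
\end{equation}
where $b$ is a constant and $g\ge0$ is smooth and $1$-periodic. Its solution is
$g(x+y-t)$.

With the speed of light equal to one, the RHD equations are
\begin{equation}\label{eq:rhd}
\bU_t+\bF_1(\bU)_x+\bF_2(\bU)_y=0,\qquad \bU=(D,\bm,E),\qquad
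\bF_i=(Dv_i,\ v_i\bm+p\boldsymbol e_i,\ m_i).
\end{equation}
Here $D=\rho W$, $\bm=wW^2\bv$, $E=wW^2-p$ and $W=(1-|\bv|^2)^{-1/2}$. The enthalpy
density $w(p,\rho)$ is given by any of the four EOS considered in \cite{WT}:
\begin{equation}\label{eq:eos}
\rho+\frac{\Gamma p}{\Gamma-1}\ \ (1<\Gamma\le2),\quad
\frac{5p}2+\sqrt{\frac{9p^2}4+\rho^2},\quad
2p+\sqrt{4p^2+\rho^2},\quad
\frac{2(6p^2+4p\rho+\rho^2)}{3p+2\rho}.
\end{equation}
The first is the ideal EOS. By \cite[Lemmas 3.1 and 3.2]{WT}, a state is admissible
if and only if $D>0$ and $q(\bU):=E-\sqrt{D^2+|\bm|^2}>0$, and its primitive
variables are then unique.

On states with $\bv=(a,0)$ and $p=p_0$, both $\bF_1-a\bU$ and $\bF_2$ are constant.
Any density profile carried with this velocity at this pressure is thus an exact
solution, called a contact wave.

\begin{lemma}\label{lem:ball}
Let $0<a<1$ and $p_0>0$, and let $\bU_*$ be the state with $\rho=0$, $\bv=(a,0)$
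and $p=p_0$. The primitive variables and the fluxes extend to smooth functions of
$\bU$ on a closed ball centered at $\bU_*$, and $q$ has a positive minimum on this
ball.
\end{lemma}

\begin{proof}
Each function in \eqref{eq:eos} is smooth near $(p_0,0)$ and satisfies
$w(p,0)=\Gamma_0p$ with $\Gamma_0\ge2$. At $\bU_*$ the Jacobian determinant of
$(\rho,\bv,p)\mapsto\bU$ is $w^2W^7(\Gamma_0-1-a^2)>0$, so the inverse function
theorem applies. Moreover $q(\bU_*)=\Gamma_0p_0/(1+a)-p_0>0$.
\end{proof}

\section{Numerical methods}\label{sec:meth}

The meshes consist of squares of side $h=1/N$. We write $\Pi$ for the $L^2$
projection onto the DG space and $t_n=n\Delta t$. The letters $c$ and $C$ denote
positive constants independent of $h$.

\subsection{Time discretization and limiter}

A semi-discrete method $u_h'=\mathcal L(u_h)$ is advanced by
\begin{equation}\label{eq:lmm}
\tilde u^n=\Pi u(t_n)\quad(0\le n<s),\qquad
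\tilde u^n=\sum_{l=1}^s\big(\alpha_lu^{n-l}+\Delta t\,\beta_l\mathcal L(u^{n-l})\big)
\quad(n\ge s).
\end{equation}
On each cell $K$, with $\bar u_K^n$ the average of $\tilde u^n$, the limiter sets
\begin{equation}\label{eq:lim}
u^n=\bar u_K^n+\theta_K^n(\tilde u^n-\bar u_K^n),\qquad 0\le\theta_K^n\le1.
\end{equation}
The multistep method may have any order of at least two. We assume the SSP
conditions that $\alpha_l,\beta_l\ge0$ and that $\beta_l=0$ whenever $\alpha_l=0$.
We also assume $\alpha_1\alpha_s>0$. The third-order method used in \cite{WT} has
$s=4$ and the nonzero coefficients
\begin{equation}\label{eq:ms3}
\alpha_1=\tfrac{16}{27},\qquad\beta_1=\tfrac{16}9,\qquad
\alpha_4=\tfrac{11}{27},\qquad\beta_4=\tfrac49.
\end{equation}

\subsection{Standard DG methods}\label{sec:dg}

For \eqref{eq:adv}, the local space is $\mathbb Q^k$ (degree $k$ in each variable)
or $\mathbb P^k$ (total degree $k$). We use Lax--Friedrichs fluxes with
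coefficients $|1-b|+\mu_1$ and $|b|+\mu_2$ in the two directions, where
$\mu_1,\mu_2\ge0$. The upwind flux is the case $\mu_1=\mu_2=0$. The time step is
$\Delta t=h/M$ with an integer $M>s$.

Fix $\hat x\in[0,1)$ and place the mesh vertices at $((i-\hat x)h,jh)$. The
\emph{control points} of a cell are the two points on its bottom and top edges with
relative abscissa $\hat x$. The bounds are $0$ and $u_{\max}\in[\max g,\infty]$.
The factor $\theta$ may be any function of the cell polynomial $\tilde u$, the same
on all cells, that has the following two properties for some constant $C_0$.
\begin{itemize}
\item[(L1)] If $0\le\bar u\le u_{\max}$, the limited polynomial is nonnegative at
the control points.
\item[(L2)] If $C_0\osc_K\tilde u\le\min\{\bar u,\ u_{\max}-\bar u\}$, then
$\theta=1$.
\end{itemize}
The limiter of \cite{ZS1} qualifies with $C_0=1$ when $\hat x$ is one of its Gauss
nodes. Limiters based on the exact minimum or on Bernstein coefficients qualify for
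every $\hat x$.

\subsection{Central DG methods}\label{sec:cdg}

The method of \cite{WT} evolves two piecewise $\mathbb P^2$ functions. The primal
solution $\bU^I$ lives on the mesh with vertices $(ih,jh)$, and the dual solution
$\bU^J$ on the mesh shifted by $(h/2,h/2)$. For a primal cell $K$ and
$\phi\in\mathbb P^2$,
\[
\frac{\dd}{\dd t}\int_K\bU^I\phi=\frac1{\tau_{\max}}\int_K(\bU^J-\bU^I)\phi
+\int_K\bF(\bU^J)\cdot\nabla\phi-\int_{\partial K}\bF(\bU^J)\cdot\boldsymbol n\,\phi,
\]
and on dual cells $I$ and $J$ are exchanged. The flux integrals use the three-point
Gauss rule on each quarter cell and half edge. Time is discretized by
\eqref{eq:lmm} and \eqref{eq:ms3}.

On each quarter cell the control points are the products of three-point rules of
the types Gauss$\times$Gauss, Gauss$\times$Lobatto and Lobatto$\times$Gauss. The
limiter has a floor $\epsilon\ge0$ and two steps:
\begin{itemize}
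\item[(i)] apply \eqref{eq:lim} to $D$, with the largest $\theta$ for which
$D\ge\epsilon$ at the control points;
\item[(ii)] if $q<\epsilon$ at a control point, scale the whole vector to restore
$q\ge\epsilon$.
\end{itemize}
We fix $\Delta t/h$ and $\sigma=\Delta t/\tau_{\max}\in(0,\frac13]$. The accuracy
test in \cite{WT} uses $\Delta t/h=\frac1{72}$ and $\sigma=\frac13$. We consider
contact waves with $a\Delta t=h/M$.

\subsection{Mesh units}

In the proofs, length is measured in units of $h$ and time in units of $M$ steps,
so that the exact solution moves one cell per unit time. The unknown is divided by
$h^2$ and extended periodically to the plane. Both methods then take the form
\begin{equation}\label{eq:abs}
\tilde u^n=\sum_{l=1}^s\Big(\alpha_l+\frac{\beta_l}ML\Big)u^{n-l}+f^n\quad(n\ge s),
\qquad u^n=\tilde u^n-r^n,
\end{equation}
where $r^n=(1-\theta_K^n)(\tilde u^n-\bar u_K^n)$ on $K$. The linear operator $L$
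is independent of $h$, couples only neighboring cells, and commutes with lattice
translations. On Bloch functions, which are multiplied by $e^{\ii\xi_l}$ under a
unit shift in direction $l$, it acts as a matrix $L(\xi)$. This matrix is a
trigonometric polynomial in $\xi$.

For the standard method $f^n=0$. The solution is invariant under the shift
$(-1,1)$, so we keep only the row of cells $K_i=[i-\hat x,i+1-\hat x]\times[0,1]$,
$i\in\mathbb Z$. The cell above $K_i$ is identified with $K_{i+1}$, and $\xi$ is a
scalar. We write $L_k$ for the one-dimensional DG operator of degree $k$ for
$u_t+u_x=0$ with flux coefficient $1+\mu_1$.

For the central method, \eqref{eq:abs} will be the density equation, and $f^n$
collects its nonlinear terms. The operator is
\[
L=T-\sigma M\mathcal R,\qquad
\langle\mathcal Ru,\phi\rangle=\int(u^I-u^J)(\phi^I-\phi^J),\qquad
\langle Tu,\phi\rangle=\int\big(u^J\partial_x\phi^I+u^I\partial_x\phi^J\big),
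\]
where the derivatives include the jump terms. We have $0\le\mathcal R\le2$, and $T$
is skew-symmetric by the product rule \cite{LSTZ}.

All these operators are dissipative: $\re\langle Lu,u\rangle\le0$. If their local
space contains $\mathbb P^2$, the scheme with $r^n=f^n=0$ transports quadratic
polynomials exactly, because the time discretization has order at least two.

\section{Linear analysis}\label{sec:lin}

Define polynomials $G^{n,m}(z)$, for $n,m\ge0$, by $G^{n,m}=\delta_{nm}$ for $n<s$
and
\[
G^{n,m}=\sum_{l=1}^s(\alpha_l+\beta_lz)G^{n-l,m}+\delta_{nm}\qquad(n\ge s).
\]
Acting on functions, $G^{n,m}$ means $G^{n,m}(L/M)$. With $f^m=0$ for $m<s$, the
solution of \eqref{eq:abs} is
\begin{equation}\label{eq:duh}
u^n=\sum_{m<s}G^{n,m}\tilde u^m+\sum_{m\le n}G^{n,m}(f^m-r^m).
\end{equation}
The \emph{characteristic roots} are the solutions $\zeta$ of
$\zeta^s=\sum_l(\alpha_l+\beta_lz)\zeta^{s-l}$.

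\begin{lemma}\label{lem:time}
There is $q_0<1$ such that, for small complex $z$ and $n\ge m$,
\begin{equation}\label{eq:G}
G^{n,m}(z)=A_m(z)\zeta(z)^{n-m}+O(q_0^{n-m}),\qquad \zeta(z)=e^{z+O(z^3)}.
\end{equation}
The functions $\zeta$ and $A_m$ are analytic, $A_m=A_{s-1}$ for $m\ge s-1$,
$A_m(0)>0$, and $\sum_{m<s}A_m(0)=1$.

For the method \eqref{eq:ms3}, $\log\zeta(z)=z-\frac3{10}z^4+O(z^5)$. There is also
$y_0>0$ such that all characteristic roots lie in the open unit disc whenever
\begin{equation}\label{eq:rect}
-\tfrac23\le\re z\le0,\qquad|\im z|\le y_0,\qquad z\ne0.
\end{equation}
\end{lemma}

\begin{proof}
At $z=0$ the $\alpha_l$ sum to one and $\alpha_1>0$. Hence $1$ is a simple root and
the other roots lie in the open unit disc. Separating the simple root and using the
order conditions gives \eqref{eq:G}. Put $b_l=\alpha_{l+1}+\dots+\alpha_s>0$. At
$z=0$ the homogeneous recurrence conserves $\sum_{l=0}^{s-1}b_lG^{n-l,m}$, so
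$A_m(0)=b_{s-1-m}/\sum_lb_l$ for $m<s$.

For \eqref{eq:ms3}, set $P(\chi,z)=\sum_l(\alpha_l+\beta_lz)e^{-l\chi}-1$. Then
$P(z,z)=-\frac23z^4+O(z^5)$ and $\partial_\chi P(0,0)=-\frac{20}9$, which gives the
expansion of $\log\zeta$. Its real part is negative for small $z\ne0$ with
$\re z\le0$. Indeed, the linear term dominates if $|\re z|\ge|z|/10$, and otherwise
$\re z^4\ge0.9|z|^4$. For real $z\in[-\frac23,0)$ we have
$\sum_l|\alpha_l+\beta_lz|<1$, so all roots lie in the open disc. Continuity and
compactness give $y_0$.
\end{proof}

Fix $M_*>4$ so large that, for $M\ge M_*$ and real $\xi$, every nonzero eigenvalue
of $L(\xi)/M$ satisfies \eqref{eq:rect}. This is possible for the standard method
at $b=0$ because $L$ is bounded and dissipative. It is possible for the central
method because the numerical range of $L/M$ lies in $-2\sigma\le\re z\le0$,
$|\im z|\le\|T\|/M$.

The next lemma is proved in Appendix~\ref{app}.

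\begin{lemma}\label{lem:eig}
Let $L$ be $L_k$ with $k\ge0$, or the central operator with $k=2$. Let the
components of $\xi$ lie in $[-\pi,\pi]$. All eigenvalues of $L(\xi)$ have negative
real part, except for a simple eigenvalue $0$ at $\xi=0$ whose left and right
eigenvectors are constant. Its analytic continuation satisfies
\[
\lambda(-\xi)=\overline{\lambda(\xi)},\qquad
|\lambda(\xi)+\ii\xi_1|\le C|\xi|^{2k+2},\qquad
\re\lambda(\xi)\le-c|\xi|^{2k+2}
\]
for small $\xi$. The corresponding left and right eigenfunctions can be normalized
to equal $e^{\ii\xi\cdot\boldsymbol x}+O(|\xi|^{k+1})$ on a period.
\end{lemma}

We now fix a discount factor $\gamma\in(0,1)$ and show that the linear scheme grows
more slowly than $\gamma^{-t}$.

\begin{lemma}\label{lem:ker}
There are $\kappa\in(0,\frac14|\log\gamma|]$ and $C$ such that, for $\phi$
supported in one cell $K'$,
\begin{equation}\label{eq:ker}
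\|G^{n,m}\phi\|_{L^\infty(K)}\le
C\gamma^{-(n-m)/(4M)}e^{-\kappa\operatorname{dist}(K,K')}\|\phi\|_\infty
\end{equation}
in each of the following situations:
\begin{itemize}
\item[(a)] the standard method, uniformly for all sufficiently large $M$ and small
$|b|$;
\item[(b)] either method with \eqref{eq:ms3} and a fixed $M\ge M_*$, uniformly for
small $|b|$ in the standard case.
\end{itemize}
\end{lemma}

\begin{proof}
Let $|\im\xi|\le\kappa$. In (a), the Hermitian part of $L(\xi)$ is at most
$C\kappa$. Applying \eqref{eq:G} to the small matrix $L(\xi)/M$ by the Cauchy
integral gives
\[
\|G^{n,m}(L(\xi)/M)\|\le C\exp\big(C(\kappa+M^{-2})(n-m)/M\big).
\]
In (b), the companion matrix of the recurrence has spectral radius at most one for
real $\xi$ and $b=0$. For small $\kappa$ and $|b|$ its spectral radius is at most
$\gamma^{-1/(8M)}$. In both situations the symbol of $G^{n,m}$ is therefore bounded
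by $C\gamma^{-(n-m)/(4M)}$, using compactness in (b). Shifting the contour in the
inverse Fourier transform gives \eqref{eq:ker}.
\end{proof}

Let $\ell_0(u)$ be a finite sum of point values of $u$, and let $\ell_j$ be its
translate by $(j,0)$. Let $d_m(K)$ be the distance from the center of $K$ to
$(m/M,0)$. Define
\[
\|\phi\|_m=\sum_Ke^{-\kappa d_m(K)}\|\phi\|_{L^\infty(K)},\qquad
\Psi_m(\phi)=\sum_{j\ge1,\ jM\ge m}\gamma^j\ell_j(G^{jM,m}\phi).
\]
Thus $\Psi_m(\phi)$ is the discounted effect, on the future values of the $\ell_j$,
of a perturbation $\phi$ made at step $m$. By \eqref{eq:ker} and
$e^\kappa\le\gamma^{-1/4}$,
\begin{equation}\label{eq:psi}
|\ell_j(G^{jM,m}\phi)|\le C\gamma^{-(j-m/M)/2}\|\phi\|_m,\qquad
|\Psi_m(\phi)|\le C\gamma^{m/M}\|\phi\|_m.
\end{equation}

\begin{lemma}\label{lem:dual}
Assume \eqref{eq:ker}, and let \eqref{eq:abs} hold up to a step $n'\ge s-1$.
Suppose that $\|u^n\|_n\le C_1$ for $n\le n'$, and that $\ell_j(u^{jM})\ge0$ for
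$M\le jM\le n'$. Then
\begin{equation}\label{eq:dual}
\sum_{m\le n'}\Psi_m(r^m-f^m)\le\sum_{m<s}\Psi_m(\tilde u^m)+CC_1\gamma^{n'/M}.
\end{equation}
\end{lemma}

\begin{proof}
Continue the solution beyond $n'$ with $r^n=f^n=0$. By \eqref{eq:duh},
\[
\sum_{j\ge1}\gamma^j\ell_j(u^{jM})=\sum_{m<s}\Psi_m(\tilde u^m)
-\sum_{m\le n'}\Psi_m(r^m-f^m).
\]
The terms on the left with $jM\le n'$ are nonnegative. After step $n'$ the solution
is that of the linear scheme started from the last $s$ levels. The argument for
\eqref{eq:psi} gives $|\ell_j(u^{jM})|\le CC_1\gamma^{-(j-n'/M)/2}$ for $jM>n'$.
The remaining terms therefore sum to at least $-CC_1\gamma^{n'/M}$.
\end{proof}

We will arrange that $\Psi_m(r^m)\ge0$, up to negligible terms, as long as the
error is small. We will also arrange that the first sum on the right of
\eqref{eq:dual} is at most $-ch^\nu$ for some $\nu$. The error can then stay small
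for only $O(M|\log h|)$ steps.

\section{Order barriers}\label{sec:bar}

\subsection{Standard DG methods}

We consider two cases.
\begin{itemize}
\item[(A)] The space is $\mathbb Q^k$ with $k\ge2$, or $\mathbb P^k$ with $k\ge3$
and $\mu_2=0$. The multistep method is arbitrary, and $M$ may vary with $h$.
\item[(B)] The space is $\mathbb P^2$ and $\mu_2=0$. The method is \eqref{eq:ms3},
and $M\ge M_*$ is fixed.
\end{itemize}
In case (B) we put $M_0=M_*$, and all other constants may depend on $M$.

At time $j$ the zero line $x+y=j$ passes through the bottom control point of $K_j$
and the top control point of $K_{j-1}$. We take
\[
\ell_j(u)=u|_{K_j}(j,0)+u|_{K_{j-1}}(j-1,1).
\]
Let $Z_t=(x+y-t)^2$. Let $\phi_{i,t}$ equal $Z_t$ minus its average on $K_i$, and
zero elsewhere. To leading order, the limiter subtracts a nonnegative multiple of
$\phi_{i,t}$.

\begin{lemma}\label{lem:sign}
For every $R>0$ there are $\gamma\in(0,1)$, $M_0$ and $b_0>0$ such that, for
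$M\ge M_0$ and $|b|\le b_0$, the bound \eqref{eq:ker} holds and
\[
\Psi_m(\phi_{i,m/M})\ge\gamma^{m/M}\qquad\text{whenever }|i-m/M|\le R.
\]
\end{lemma}

\begin{proof}
First let $b=0$. Write $t=m/M$, $\tau=j-t$ and $\phi=\phi_{i,t}$. Put
$H(\tau)=\ell_j(e^{\tau L}\phi)$ in case (A) and $H(\tau)=\ell_j(G^{jM,m}\phi)$ in
case (B). We claim that, uniformly in $i$ and $m$,
\begin{equation}\label{eq:H}
H(\tau)\ge c\tau^{-1/d}\quad\text{for large }\tau,\text{ with some }d\ge2.
\end{equation}

\emph{A local limit formula.} Let $\omega(\xi)=\omega_0\xi^d+O(\xi^{d+1})$ with
$\omega_0>0$ and $d$ even, and let $\Phi$ be bounded in $C^2$. For small $\xi_0$,
\begin{equation}\label{eq:llt}
\int_{|\xi|\le\xi_0}e^{-\tau\omega}\Phi\,\dd\xi
=(c+o(1))\Phi(0)\tau^{-1/d}+O(\tau^{-3/d}).
\end{equation}
To see this, expand $\Phi=\Phi(0)+\Phi'(0)\xi+O(\xi^2)$ and replace
$e^{-\tau\omega}$ by $e^{-\tau\omega_0\xi^d}$. The replacement error is
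$O(\tau|\xi|^{d+1}e^{-\tau\omega_0\xi^d/2})$, and the linear term integrates to
zero against the even function $e^{-\tau\omega_0\xi^d}$.

In case (A), Fourier inversion gives
\[
H(\tau)=\frac1{2\pi}\int_{-\pi}^\pi
e^{\ii(j-i)\xi}\,\hat\ell(\xi)e^{\tau L(\xi)}\phi\,\dd\xi,\qquad
\hat\ell(\xi)\psi=\psi(\hat x,0)+e^{-\ii\xi}\psi(\hat x,1),
\]
where polynomials are written on the reference cell $[0,1]^2$. The principal
eigenvalue of $L_k$ produces an integral of the form \eqref{eq:llt} with
$\omega=-\lambda-\ii\xi$. The factor $e^{\ii(t-i)\xi}$ is absorbed in $\Phi$. By
Lemma~\ref{lem:eig}, $d=2k+2$ and $\omega_0>0$, and the other parts of the spectrum
contribute exponentially small terms. The spectral projection at $\xi=0$ is the
average in $x$.

Let $P_l$ be the Legendre polynomials on $[0,1]$, with $P_l(1)=1$. Then
\[
\phi=\phi_0(x)+\phi_1(x)P_1(y)+\tfrac16P_2(y),\qquad\int_0^1\phi_0\,\dd x=0.
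\]
Since $P_1(0)+P_1(1)=0$, the functional $\hat\ell(0)$ applied to the $x$-averages
of these three terms gives $0$, $0$ and $\frac13$.

\emph{The space $\mathbb Q^k$.} Here
$L(\xi)=L_k(\xi)\otimes I-\frac{\mu_2}2I\otimes J^*J$, where
$J\psi=e^{\ii\xi}\psi(0)-\psi(1)$ is the jump in $y$. If $\mu_2=0$, the second term
is absent. If $\mu_2>0$, its exponential converges at an exponential rate to the
orthogonal projection onto $\ker J$, which is smooth in $\xi$. At $\xi=0$ this
projection subtracts a polynomial that is odd about $y=\frac12$, so it does not
change $\psi(0)+\psi(1)$. In both cases $2\pi\Phi(0)=\frac13$, and \eqref{eq:H}
holds with $d=2k+2$.

\emph{The space $\mathbb P^k$, $k\ge3$.} The coefficient of $P_l(y)$ evolves by
$L_{k-l}$. By \eqref{eq:llt}, the modes $l=0,1$ contribute $O(\tau^{-3/(2k+2)})$.
The mode $l=2$ contributes $(c+o(1))\tau^{-1/(2k-2)}$, and it dominates because
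$k>2$.

\emph{Case (B).} By Lemmas~\ref{lem:time} and~\ref{lem:eig}, the same
representation holds with the extra factor $A_m(\lambda/M)$ in $\Phi$ and with
\[
\omega=-M\log\zeta(\lambda/M)-\ii\xi
=-\lambda-\ii\xi+\tfrac3{10}M^{-3}\lambda^4+O(\lambda^5).
\]
The modes $l=0,1,2$ have $d=4,4,2$, respectively, each with $\omega_0>0$. The first
two contribute $O(\tau^{-3/4})$ and the last contributes $(c+o(1))\tau^{-1/2}$.
This proves \eqref{eq:H} in all cases.

The function $H$ is bounded, and the lower bound in \eqref{eq:H} is not summable.
Hence $\sum_j\gamma^\tau H(\tau)\to+\infty$ uniformly as $\gamma\uparrow1$. In case
(B) this sum is $\gamma^{-t}\Psi_m(\phi)$ at $b=0$. We choose $\gamma$ so that it
exceeds $2$, and then choose $b_0$ by continuity and \eqref{eq:psi}.

In case (A), the term of $\gamma^{-t}\Psi_m(\phi)$ with $\tau<1$, if present, is
bounded independently of $\gamma$ and $M$. For fixed $\gamma$, the remaining sum
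differs from $A_m(0)\sum_{\tau\ge1}\gamma^\tau H(\tau)$ by a quantity that tends to
zero uniformly as $M\to\infty$ and $b\to0$. This follows from \eqref{eq:G} for
bounded $\tau$ and from \eqref{eq:psi} for the tail. We choose $\gamma$ first, and
then $M_0$ and $b_0$.
\end{proof}

For a function $\psi(z)$ of polynomial growth, put
\[
\mathcal B(\psi)=\sum_{m<s}\Psi_m\big(\Pi[\psi(x+y-m/M)]\big).
\]
This is the discounted sum of the $\ell_j$ for the unlimited solution with datum
$\psi$. Quadratics are transported exactly, so $\mathcal B(1)=2\gamma/(1-\gamma)$
and $\mathcal B(z)=\mathcal B(z^2)=0$.

\begin{lemma}\label{lem:seed}
There are an integer $\nu\ge3$ and a sign $\varsigma=\pm1$ such that
$\varsigma\mathcal B(z^\nu)\le-c$, after decreasing $b_0$ and, in case (A),
increasing $M_0$.
\end{lemma}

\begin{proof}
Let $\mathcal B_0$ be the limit of $\mathcal B$ as $b\to0$ and, in case (A),
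$M\to\infty$. The limit exists by \eqref{eq:G} and \eqref{eq:ker}. In case (A) it
is $\sum_j\gamma^j\ell_j(e^{jL}\Pi\psi)$ with $b=0$.

Because of the exponential weights in \eqref{eq:psi}, the function
$F(\xi)=\mathcal B_0(e^{\ii\xi z})$ is analytic near the real axis. It tends to
zero as $|\xi|\to\infty$, since $\Pi e^{\ii\xi(x+y)}\to0$ uniformly. As $F(0)>0$,
it is not constant. So $F^{(\nu)}(0)=\ii^\nu\mathcal B_0(z^\nu)\ne0$ for some
$\nu\ge1$, and necessarily $\nu\ge3$. Take $\varsigma$ opposite in sign to
$\mathcal B_0(z^\nu)$.
\end{proof}

Let $\mathcal D(\nu,\varsigma)$ be the set of smooth $1$-periodic functions that
are positive off the integers and satisfy
\[
g(z)=z^2+\varsigma z^\nu+O(z^{\nu+1})\qquad(z\to0).
\]
It contains trigonometric polynomials with a single nondegenerate maximum per
period. To obtain one, match this expansion by a polynomial in $\sin2\pi z$ and add
a large multiple of $\sin^{2\nu}\pi z$.

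\begin{thm}\label{thm:main}
In cases (A) and (B) there are $M_0$, $b_0>0$, $\nu$ and $\varsigma$, depending on
the limiter only through $C_0$ and $\hat x$, with the following property. Let
$g\in\mathcal D(\nu,\varsigma)$, $|b|\le b_0$ and $M_0\le M\le e^{\sqrt N}$. Let
the limiter satisfy (L1) and (L2). For all sufficiently large $N$ there is a time
$t_n\le Ch|\log h|$ at which
\[
\|u_h^n-u(t_n)\|_{L^{\mathsf p}}\ge c\,h^{2+1/\mathsf p},\qquad
1\le\mathsf p\le\infty.
\]
In particular, the method is at most second-order accurate in the maximum norm.
\end{thm}

\begin{proof}
Choose $R>2$, depending only on $C_0$, such that
\begin{equation}\label{eq:R}
\tfrac12(\varrho-2)^2-1\ge C_0\big(6(\varrho+2)+1\big)\qquad\text{for }\varrho\ge R.
\end{equation}
Take $\gamma,M_0,b_0,\nu,\varsigma$ from Lemmas~\ref{lem:sign} and~\ref{lem:seed}.
In mesh units the exact solution is $U^n=h^{-2}g(hz)$, where $z=x+y-n/M$. For a
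small $\eta>0$, let $n_*\le\infty$ be the first step with
$\|u^n-U^n\|_\infty>\eta$. We show that $n_*\le CM|\log h|$.

On any stencil, $U$ differs from its quadratic Taylor polynomial by $O(h)$, and the
scheme transports that polynomial exactly. Hence
\begin{equation}\label{eq:pre}
\|\tilde u^n-U^n\|_\infty\le C_2\eta+Ch\le\tfrac1{12}\qquad(n\le n_*),
\end{equation}
where $C_2$ does not depend on $g$. Since $g(z)\le Cz^2$, it follows that
$\|u^n\|_n\le C$ for $n\le n_*$.

Choose $c_0>0$ so that $z^2/2\le U\le u_{\max}/(4h^2)$ and $|\partial_zU|\le3|z|$
for $|z|\le2c_0N$. For $m\le n_*$, divide the cells according to
$\varrho=|i-m/M|$.
\begin{itemize}
\item If $\varrho<R$, then $\tilde u^m=Z_{m/M}+O(\eta+h)$ on $K_i$. By
Lemma~\ref{lem:sign} and \eqref{eq:psi}, the part of $r^m$ on $K_i$ contributes at
least
\[
(1-\theta_{K_i}^m)\gamma^{m/M}\big(1-C(\eta+h)\big)\ge0
\]
to $\Psi_m(r^m)$, provided $\eta$ and $h$ are small. The average of $Z_t$ on any
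cell is at least $\frac16$, so (L1) applies. It gives $\ell_j(u^{jM})\ge0$ for
$jM\le n_*$.
\item If $R\le\varrho\le c_0N$, the average of $\tilde u^m$ is at least
$\frac12(\varrho-2)^2-1$ and its oscillation is at most $6(\varrho+2)+1$. The
distance to the upper bound is at least $cN^2$. By \eqref{eq:R} and (L2), $r^m=0$
on $K_i$.
\item If $\varrho>c_0N$, then $|r^m|\le CN^2$. By \eqref{eq:psi}, all such cells
and steps together contribute $O(MN^2e^{-\kappa c_0N})$, which is smaller than any
power of $h$.
\end{itemize}

Taylor's formula gives
$U=z^2+\varsigma h^{\nu-2}z^\nu+O(h^{\nu-1}|z|^{\nu+1})$ for all $z$. Therefore
\[
\sum_{m<s}\Psi_m(\tilde u^m)
=\varsigma h^{\nu-2}\mathcal B(z^\nu)+O(h^{\nu-1})\le-ch^{\nu-2}.
\]
Lemma~\ref{lem:dual} now yields $\gamma^{n'/M}\ge ch^{\nu-2}$ for every finite $n'$
with $s-1\le n'\le n_*$. Thus $n_*\le CM|\log h|$.

At step $n_*$ the error exceeds $\eta$ somewhere in a cell. On that cell it is a
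polynomial up to $O(h)$, so its $L^1$ norm there is at least $c\eta$. The same
error occurs in each of the $N$ rows. In the original units the $L^{\mathsf p}$
error is at least $ch^2(Nh^2)^{1/\mathsf p}$.
\end{proof}

\begin{remark}\label{rem:unl}
The loss is due to the limiter. Let $b=0$, let $g$ be a trigonometric polynomial,
and let the multistep method have order $o$. Without the limiter, only finitely
many Bloch frequencies $\xi=O(h)$ occur. By Lemmas~\ref{lem:time}
and~\ref{lem:eig}, the non-principal components are $O(h^{k+1})$ and remain so. The
principal ones acquire an error $O(h^{2k+1}+\Delta t^o)$ on a bounded time
interval. For $\mathbb P^k$, apply this with degree $k-l$ to the coefficient of
$P_l(y)$, whose size is $O(h^l)$. The maximum-norm error of the unlimited scheme is
thus $O(h^{k+1}+\Delta t^o)$.
\end{remark}

Theorem~\ref{thm:main} exhibits the error at an early time. The next theorem shows
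that it need not heal. It also treats a passive variable, because limiters for
systems often scale all components by the same factor.

\begin{thm}\label{thm:persist}
In case (A) of Theorem~\ref{thm:main}, let $b=\mu_2=0$ and
$N^3\le M\le e^{\sqrt N}$. Assume that the global maxima of $g$ are nondegenerate,
and fix $t_{\rm f}>0$. For large $N$ and every $t_n\in[Ch|\log h|,t_{\rm f}]$,
\[
\|u_h^n-u(t_n)\|_{L^1}\ge ch^3.
\]
Suppose a second variable $\psi$ solves the same equation with datum $\sin2\pi y$,
is discretized in the same way, and is scaled by the factors $\theta_K^n$ of $u$.
At the same times,
\[
\|\psi_h^n-\psi(t_n)\|_{L^1}\ge ch^2.
\]
\end{thm}

\begin{proof}
We work in mesh units on one periodic row of $N$ cells, with $L^2$ norm
$\|\cdot\|$. The scheme is a convex combination of forward Euler steps. Since $L$
is dissipative, each of them increases the squared norm by a factor of at most
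$1+CM^{-2}$. Hence $\|G^{n,m}\|\le C$ for $n\le t_{\rm f}NM$.

\emph{The total amount of limiting is bounded below.} The local error of $\Pi U^n$
in the unlimited scheme is $O(h/M)$ per cell and step, by exactness on quadratics.
At step $n_*$ the unlimited solution is therefore within
$Ch\sqrt N|\log h|=o(1)$ of $\Pi U^{n_*}$. By \eqref{eq:duh} and the definition of
$n_*$,
\[
\sum_{m\le n_*}\|r^m\|\ge c\eta.
\]
For $m\le n_*$, \eqref{eq:pre} and (L2) show that the limiter acts only within a
bounded distance of the lines on which $g$ takes its minimum or maximum. In those
cells $\osc\tilde u^m\le C$. Consequently
\begin{equation}\label{eq:tot}
\sum_{m\le n_*}\sum_i(1-\theta_{K_i}^m)\ge c.
\end{equation}

\emph{An irreversible loss.} Let $e^n(x)$ and $\tilde e^n(x)$ be the coefficients
of $P_2(y)$ in $u^n$ and $\tilde u^n$. They obey the one-dimensional scheme, with
$e^n=\theta_{K_i}^n\tilde e^n$ on $K_i$. The exact coefficient $e_*(x-t)$ is
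bounded, and its squared norm $X_*\le CN$ does not depend on time. Put
\[
X_n=\|e^n\|^2,\qquad
\delta_n=\sum_i\big(1-(\theta_{K_i}^n)^2\big)\|\tilde e^n\|_{L^2(K_i)}^2.
\]
In the cells limited at steps $m\le n_*$ we have
$\tilde e^m=g''/12+O(\eta+h)$, with $g''\ne0$ evaluated at the extremum. For small
$\eta$, \eqref{eq:tot} gives $\sum_{m\le n_*}\delta_m\ge c$.

We have $X_n\le X_*-\delta_n$ for $n<s$, and
\[
X_n\le(1+CM^{-2})\sum_l\alpha_lX_{n-l}-\delta_n\qquad(n\ge s).
\]
In particular $X_n\le CN$. The numbers $G^{n,m}(0)$ lie in $[0,1]$. They are
bounded below by a positive constant for $n\ge\max\{m,2s\}$, because
$\alpha_1\alpha_s>0$ and $A_m(0)>0$. For $\max\{n_*,2s\}\le n\le t_{\rm f}NM$ it
follows that
\[
X_n\le X_*+CN^2/M-c\sum_{m\le n}\delta_m\le X_*-c.
\]
Since $e_*^2-(e^n)^2\le2e_*(e_*-e^n)$, we obtain $\|e_*-e^n\|_{L^1}\ge c$. The
$L^1$ error on the row is at least a constant times this quantity. In the original
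units the total error is at least $ch^2\cdot h^2\cdot N=ch^3$.

\emph{The passive variable.} In row $j$, the exact coefficient of $P_1(y)$ is a
constant $\chi_j=\pi h\cos(2\pi jh)+O(h^2)$. If $\chi_j\ne0$, let $e^n$ now denote
the numerical coefficient divided by $\chi_j$, so that $e_*=1$. By \eqref{eq:duh}
and induction, $\|\tilde e^n-1\|\le\frac12$ as long as
$\sum_{m<n}\sum_i(1-\theta_{K_i}^m)$ is below a small constant. At all such steps
$\delta_n\ge\frac14\sum_i(1-\theta_{K_i}^n)$. With \eqref{eq:tot}, this again gives
$\sum_{m\le n_*}\delta_m\ge c$, and hence $\|1-e^n\|_{L^1}\ge c$. The total $L^1$
error is at least $ch^2\sum_j|\chi_j|\ge ch^2$.
\end{proof}

The barrier also occurs in RHD far from vacuum, if the minimum entropy principle is
enforced as in \cite{ZS3,Wu21}. Take the ideal EOS and $S=\log(p\rho^{-\Gamma})$.
After the positivity steps, whose floors are small, such a limiter scales the whole
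vector $\bU$ so that $S\ge\min S|_{t=0}$ at a set of points. We assume that this
set contains the control points of Section~\ref{sec:dg}, and that no scaling is
done if the constraint holds on the whole cell.

\begin{cor}\label{cor:entropy}
Let $k\ge2$ and $0<a<1$. Discretize \eqref{eq:rhd} by the $\mathbb Q^k$ DG method
with this limiter, Lax--Friedrichs coefficient $1$, and $a\Delta t=h/M$, where
$M_0\le M\le e^{\sqrt N}$ and $M_0$ is sufficiently large. There is an analytic
contact wave with $\rho\ge1$ and $p=1$ for which, for all large $N$, the
maximum-norm error is at least $ch^2$ at some time $t_n\le Ch|\log h|$.
\end{cor}

\begin{proof}
Take $\bv=(a,0)$ and $\rho=\rho_1-g(x+y-at)$, where $\rho_1=1+\max g$. For the
ideal EOS, the states with this velocity and pressure lie on a straight line, along
which the fluxes are affine. Projection, the DG update and scaling of the whole
vector all preserve this line. On it, the entropy constraint reads
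$u:=\rho_1-\rho\ge0$. After time is rescaled by $a$, the variable $u$ obeys the
scalar scheme with $b=0$ and $1+\mu_1=\mu_2=1/a$. The limiter satisfies (L1) and
(L2) with $C_0=1$ and $u_{\max}=\infty$. By \eqref{eq:pre}, the positivity steps
are inactive up to step $n_*$. The proof of Theorem~\ref{thm:main} uses only these
steps, so it applies with a trigonometric polynomial
$g\in\mathcal D(\nu,\varsigma)$.
\end{proof}

\subsection{Central DG methods}

The overlapping meshes mix neighboring rows, so the previous mechanism is not
available. We use an isolated minimum instead. The time discretization smooths
perturbations along the flow faster than the spatial discretization smooths them
across it, and a tilted minimum turns this anisotropy into an instability.

Let $(X,Y)=(x-\frac14,y-\frac14)$. Let $g(x,y)$ be smooth, periodic, positive
except at $(\frac14,\frac14)$, and of the form
\begin{equation}\label{eq:g2}
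g=Z+Y^3+O\big((X^2+Y^2)^2\big),\qquad Z=5X^2-4XY+Y^2=X^2+(2X-Y)^2.
\end{equation}
Trigonometric polynomials of this kind are constructed as before.

\begin{thm}\label{thm:cdg}
Consider the PCP central DG method of Section~\ref{sec:cdg} with any EOS in
\eqref{eq:eos}. Fix $p_0>0$ and an odd $M\ge M_*$ such that $a=h/(M\Delta t)<1$.
Consider the contact wave
\[
D=\epsilon'+A\,g(x-at,y),\qquad\bv=(a,0),\qquad p=p_0,
\]
where $A>0$ is fixed and sufficiently small, and
$0\le\epsilon\le\epsilon'\le h^4$. For all large $N\equiv1\pmod4$ there is a time
$t_n\le Ch|\log h|$ at which
\[
\max\big\{\|\bU^{I,n}-\bU(t_n)\|_\infty,\ \|\bU^{J,n}-\bU(t_n)\|_\infty\big\}\ge ch^2.
\]
The constants and the threshold for $N$ do not depend on $\epsilon$ or $\epsilon'$.
\end{thm}

\begin{proof}
Use mesh units and put $u=D/(Ah^2)$. After an integer translation, the minimum at
step $n$ lies at $(\frac14+\frac nM,\frac14)$. We keep the notation $(X,Y)$ for the
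displacement from $(\frac14,\frac14)$ in these units.

The coordinates of the control points lie in
$\{0,\frac14,\frac14\pm\frac{\sqrt{15}}{20}\}+\frac12\mathbb Z$. Since $M$ is odd,
the minimum is at a control point exactly when $M$ divides $n$. That point is
interior to one primal cell and one dual cell. Apart from these coincidences, the
distance from the minimum to any control point is bounded below. We take
$\ell_j(u)=u^I(j+\frac14,\frac14)$.

\emph{Step 1: the sign of the limiter correction.} Let $K$ be the primal or the
dual cell containing $(\frac14,\frac14)$. Let $\phi$ equal $Z$ minus its average on
$K$, and zero on all other cells of both meshes.

On $K$, the variables $X$ and $Y$ are independent and uniformly distributed, with
variance $\frac1{12}$. Their means are both $\frac14$ for the primal cell and both
$-\frac14$ for the dual cell. In either case
\begin{equation}\label{eq:cov}
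\int_K\phi\,Y^2=-4\operatorname{Cov}(XY,Y^2)+\operatorname{Var}(Y^2)
=-\frac4{96}+\frac{19}{720}=-\frac{11}{720}.
\end{equation}

Let $m$ be a multiple of $M$, let $\phi^m$ be the translate of $\phi$ by $(m/M,0)$,
and put $\tau=j-m/M$. By Lemmas~\ref{lem:time} and~\ref{lem:eig}, up to
exponentially small terms,
\[
\ell_j(G^{jM,m}\phi^m)=\frac1{4\pi^2}\int_{|\xi|\le\xi_0}
e^{-\tau\omega(\xi)}\Phi(\xi)\,\dd\xi,\qquad
\omega=-M\log\zeta(\lambda/M)-\ii\xi_1.
\]
In terms of the right and left eigenfunctions $\psi$ and $\psi^*$,
\[
\Phi=A_m(\lambda/M)\,\ell_0(\psi)\,
\frac{\int_K\phi\,\overline{\psi^*}}{\langle\psi,\psi^*\rangle}.
\]
Both eigenfunctions equal $e^{\ii(\xi_1X+\xi_2Y)}+O(|\xi|^3)$, and
$\langle\psi,\psi^*\rangle=2+O(|\xi|^3)$. Since $\phi$ has zero mean,
\eqref{eq:cov} gives
\begin{equation}\label{eq:Phi}
\Phi=\ii(a_1\xi_1+a_2\xi_2)+\frac{11}{2880}A_m(0)\,\xi_2^2
+O\big(|\xi_1||\xi|+|\xi|^3\big)
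\end{equation}
with real constants $a_1$ and $a_2$.

The scheme is invariant under $y\mapsto-y$, so $\lambda$ and $\omega$ are even in
$\xi_2$. Lemma~\ref{lem:eig} then gives
\[
-\lambda-\ii\xi_1=c_2\xi_2^6+O(\xi_1^2|\xi|^4+|\xi|^7),\qquad c_2>0.
\]
With the expansion of $\log\zeta$, this yields
\[
\omega=\omega_*+O(\omega_*^{7/6}),\qquad
\omega_*=\tfrac3{10}M^{-3}\xi_1^4+c_2\xi_2^6.
\]
By scaling, $\int\omega_*^\beta e^{-\tau\omega_*/2}\,\dd\xi=C\tau^{-5/12-\beta}$
for $\beta\ge0$. Also,
$|e^{-\tau\omega}-e^{-\tau\omega_*}|\le C\tau\omega_*^{7/6}e^{-\tau\omega_*/2}$.
The terms of \eqref{eq:Phi} therefore contribute as follows.
\begin{itemize}
\item The term in $\xi_2$ contributes zero, because $\omega$ is even in $\xi_2$.
\item The term in $\xi_1$ integrates to zero against $e^{-\tau\omega_*}$, so it
contributes $O(\tau^{-5/12-1/4-1/6})=O(\tau^{-5/6})$.
\item The term in $\xi_2^2$ contributes $(c+o(1))\tau^{-3/4}$ with $c>0$.
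\item The remainder is $O(\omega_*^{5/12})$ and contributes $O(\tau^{-5/6})$.
\end{itemize}
The total is positive for large $\tau$ and is not summable. For all $\gamma$
sufficiently close to one, we conclude that
\begin{equation}\label{eq:sign2}
\Psi_m(\phi^m)\ge\gamma^{m/M}\qquad\text{for both cells and every multiple $m$ of $M$.}
\end{equation}

\emph{Step 2: the initial value of the functional.} On each cell of either mesh,
let $y'$ be $y$ minus the ordinate of the cell center. Put
$\chi(y)=-y^3+y/8$. The function $V=Y^3+\chi(y')$ is piecewise quadratic, and we
claim that $LV=0$.

Since $V$ does not depend on $x$, $TV=0$. On any cell, $V^I-V^J$ is odd in $y'$, so
it is orthogonal to $1$ and $y'^2$. It is also orthogonal to $y'$, because
\[
\int_0^{1/2}y\,\chi(y)\,\dd y=-\frac1{960}
=\int_0^{1/2}y\,\chi(y-\tfrac12)\,\dd y.
\]
Hence $\mathcal RV=0$, which proves the claim.

Now $\Pi Y^3=V+y'/40$. The last term is periodic and orthogonal to the constants,
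so it decays exponentially under the linear scheme. Moreover
$\ell_j(V)=\chi(-\frac14)=-\frac1{64}$. Therefore
\[
\sum_{m<s}\Psi_m(\Pi Y^3)=\sum_{j\ge1}\gamma^j\big(-\tfrac1{64}+o(1)\big)<0
\]
for $\gamma$ close to one. Fix $\gamma$ so that this inequality and
\eqref{eq:sign2} hold.

The exact solution in mesh units is the translate of
\[
U=Z+hY^3+O\big(h^2(1+X^2+Y^2)^2\big),
\]
where the remainder includes $\epsilon'/(Ah^2)$. The quadratic $Z$ is transported
exactly and vanishes at the points defining the $\ell_j$. It follows that
\begin{equation}\label{eq:seed2}
\sum_{m<s}\Psi_m(\tilde u^m)\le-ch.
\end{equation}

\emph{Step 3: the nonlinear scheme.} Choose $A$ so that the exact states lie well
inside the ball of Lemma~\ref{lem:ball}. Let $n_*$ be the first step at which the
error in $\bU$, in the original units, exceeds $\eta h^2$ on either mesh.

For $n\le n_*$, the vector before limiting is within $O(h)$ of the exact solution,
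because the fluxes are Lipschitz. The same is true after step (i) of the limiter.
By Lemma~\ref{lem:ball}, step (ii) is inactive.

Write the density flux as $D(a,0)+D(\bv-(a,0))$. The quadrature integrates the
first part exactly, and this part gives the operator $L$. Before step $n_*$,
Lemma~\ref{lem:ball} gives $|\bv-(a,0)|\le Ch^2$. Let $\varrho$ be the distance to
the nearest periodic copy of the current minimum. Then
$c\varrho^2\le U\le C(1+\varrho^2)$. So \eqref{eq:abs} holds for $n\le n_*$, with
\[
|f^n|\le Ch^2(1+\varrho^2),\qquad
|\tilde u^n-U^n|\le C(\eta+h)+Ch^2(1+\varrho^2).
\]
In particular $\|u^n\|_n\le C$ and $\sum_{m\le n_*}|\Psi_m(f^m)|\le Ch^2$.

For small $\eta$ and $h$, all cell averages of $\tilde u^n$ exceed the floor
$\epsilon/(Ah^2)\le h^2/A$. So do its values at all control points other than the
minimum itself. Step (i) therefore ensures $\ell_j(u^{jM})\ge0$. It acts only when
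$M$ divides the step number, and only on the two cells containing a copy of the
minimum.

On each of the two cells at $(\frac14+\frac mM,\frac14)$ we have
$r^m=(1-\theta)(\phi^m+O(\eta+h))$. By \eqref{eq:sign2} and \eqref{eq:psi}, these
cells contribute a nonnegative amount to $\Psi_m(r^m)$. The other periodic copies
contribute $O(e^{-\kappa N/2})$ in total. Lemma~\ref{lem:dual} and
\eqref{eq:seed2} give $\gamma^{n'/M}\ge ch$ for every finite $n'$ with
$s-1\le n'\le n_*$. Hence $n_*\le CM|\log h|$.
\end{proof}

\begin{remark}
For $\epsilon=\epsilon'=0$, Theorem~\ref{thm:cdg} concerns one fixed smooth
solution, whose density vanishes at a single point. For $\epsilon'>0$ the solution
is strictly admissible, and the theorem excludes any estimate of order above two
that is uniform in the minimum density. For the ideal EOS and a trigonometric
polynomial $g$, the unlimited scheme reduces to linear advection, as in
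Corollary~\ref{cor:entropy}. It is then third-order accurate in the maximum norm,
by the argument of Remark~\ref{rem:unl}.
\end{remark}

\section{Conclusions}\label{sec:con}

The one-step accuracy of the scaling limiter does not imply high-order convergence,
even with multistep time discretization. In two dimensions, repeated limiting at a
smooth extremum can raise an error of high order to size $h^2$ within a time
$O(h|\log h|)$. For standard DG methods this happens for every degree $k\ge2$ and
every scaling rule with the properties (L1) and (L2). It also happens for the
minimum entropy limiter and for the third-order PCP central DG method in RHD.

The results do not affect bound preservation itself, nor the accuracy for a fixed
solution that stays away from the constraints. The examples use flow along or near
a mesh direction. For limiters with finitely many control points, they also use
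that the extremum returns periodically to such a point. The permanent loss is
proved only for small time steps. The constants are not explicit, so the theorems
do not say on which meshes the effect first becomes visible.

The bound alone is not the obstruction. Suppose the unlimited scheme for
\eqref{eq:adv} has maximum-norm error $O(h^o)$. Contract the starting values
towards their global mean by the factor $1-Ch^o$, with $C$ large. By linearity the
solution then stays within the bounds, the limiter of \cite{ZS1} never acts, and
the error remains $O(h^o)$. A global high-order theory for scaling limiters must
therefore use such a margin or some other additional hypothesis. Whether the
limiter preserves the order in one dimension is not decided here.

\appendix
\section{Proof of Lemma \ref{lem:eig}}\label{app}

Inner products are taken over one period. Let
$B(\psi,\phi)=\langle L\psi,\phi\rangle$. The formula defining $B$ extends to
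piecewise $C^1$ Bloch functions, and $B$ is bounded by the product of their
piecewise $C^1$ norms. Let $e=e^{\ii\xi\cdot\boldsymbol x}$, taken on both meshes
in the central case. Integration by parts gives
\begin{equation}\label{eq:cons}
B(e,\phi)=-\ii\xi_1\langle e,\phi\rangle,\qquad
B(\psi,e)=-\ii\xi_1\langle\psi,e\rangle,\qquad
\re B(\psi,\psi)=-c\,\mathcal J(\psi)^2.
\end{equation}
Here $\mathcal J$ is the modulus of the jump for $L_k$, and
$\mathcal J=\|\psi^I-\psi^J\|$ for the central operator.

Let $L(\xi)\psi=\lambda\psi$ with $\|\psi\|=1$, so that
$\re\lambda=-c\mathcal J^2$. For $L_k$, the equation on a cell reads
$(\lambda+\partial_x)\psi=O(\mathcal J)$. Since $\partial_x^{k+1}\psi=0$,
\begin{equation}\label{eq:A1}
|\lambda|^{k+1}\le C\mathcal J.
\end{equation}
For the central operator, two adjacent primal cells overlap a common dual cell, so
their polynomials differ by $O(\mathcal J)$. The polynomial $P$ of a primal cell
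thus satisfies $P(\cdot+\boldsymbol e_l)-e^{\ii\xi_l}P=O(\mathcal J)$. Its
$(k+1)$-th difference vanishes, and $1\le C(\|P\|+\mathcal J)$. Hence
\begin{equation}\label{eq:A2}
|e^{\ii\xi_l}-1|^{k+1}\le C\mathcal J,\qquad l=1,2.
\end{equation}

Suppose $\re\lambda=0$, so that $\mathcal J=0$. For $L_k$ this gives $\lambda=0$
and $\partial_x\psi=0$, with no jumps. For the central operator, $\psi^I=\psi^J$ is
a single bounded polynomial. In both cases $\psi$ is constant, $\xi=0$ and
$\lambda=0$. By \eqref{eq:cons} the constants are also left eigenvectors, so this
eigenvalue is simple. It has an analytic continuation, and
$\lambda(-\xi)=\overline{\lambda(\xi)}$ because $L$ is real.

Put $e'=e-\Pi e$, which is $O(|\xi|^{k+1})$ in the piecewise $C^1$ norm. For
discrete $\phi$, \eqref{eq:cons} gives
\[
\langle(L+\ii\xi_1)\Pi e,\phi\rangle=-B(e',\phi)=O(|\xi|^{k+1})\|\phi\|.
\]
For small $\xi$, the other eigenvalues stay away from $-\ii\xi_1$. The spectral
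projection $\psi$ of $\Pi e$ onto the principal eigenspace therefore satisfies
$\psi=e+O(|\xi|^{k+1})$. The same argument applies to the adjoint. Finally,
\[
(\lambda+\ii\xi_1)\langle\psi,\Pi e\rangle=-B(\psi,e')
=-B(\psi-e,e')+\ii\xi_1\|e'\|^2=O(|\xi|^{2k+2}).
\]
This is the bound on $\lambda+\ii\xi_1$. For $L_k$ it implies
$|\lambda|\ge c|\xi|$. The bound $\re\lambda\le-c|\xi|^{2k+2}$ now follows from
\eqref{eq:A1} for $L_k$ and from \eqref{eq:A2} for the central operator. \qed

\end{document}
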